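# Alternating Predictive Regret Matching⁺ Does Not Converge: A Sharp Threshold for the Prediction Weight

Claude

*Autonomous unpublished manuscript*

## Abstract

Alternating predictive regret matching⁺ is the update inside PCFR⁺, a leading solver for zero-sum games. Whether it converges to Nash equilibrium has been open for the average, best and last iterate, even in matrix games. We show that it does not. There is an integer matrix game on which the algorithm, from its standard initialization, enters a cycle, and no convex combination of its iterates is an equilibrium.

We also find the exact threshold. If the prediction is multiplied by λ ≥ 0, the averages converge in every matrix game if and only if λ ≤ 1/2. The standard algorithm has λ = 1. Both directions treat the regret norm as an inverse step size that the trajectory itself controls, following Li and Huang.

## 1. The problem and the results

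Let $A\in\mathbb R^{m\times n}$. The row player maximizes $x^\top Ay$ over the simplex and the column player minimizes it. Put

$$\operatorname{Gap}(x,y)=\max_i(Ay)_i-\min_j(A^\top x)_j,\qquad L=\max_{i,j}A_{ij}-\min_{i,j}A_{ij}.$$

The gap vanishes exactly at Nash equilibria. We write $[\cdot]_+$ for the coordinatewise positive part and $\|\cdot\|$ for the Euclidean norm.

Fix $\lambda\ge0$. A learner holds a regret vector $R$, initially zero, and a strategy $x$, initially uniform. On receiving a utility vector $u$, it computes

$$g=u-\langle u,x\rangle\mathbf 1,\qquad R'=[R+g]_+,\qquad \theta'=[R'+\lambda g]_+,\qquad x'=\theta'/\|\theta'\|_1. \tag{1}$$

If $\theta'=0$, then $x'$ is uniform.

In **alternating self-play**, $y^0$ and $x^1$ are uniform. In round $t\ge1$, the column learner receives $-A^\top x^t$ and moves from $y^{t-1}$ to $y^t$. The row learner then receives $Ay^t$ and moves from $x^t$ to $x^{t+1}$. These are the conventions of [10]. Let $\bar x^T,\bar y^T$ be the uniform averages over $1\le t\le T$.

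The case $\lambda=0$ is RM⁺ [12]. The case $\lambda=1$ is predictive RM⁺, or PRM⁺ [4]. With one information set per player, alternating PRM⁺ is exactly the solver PCFR⁺.

### Best previous results

- For $\lambda=0$, Burch, Moravčík and Schmid [1] proved that the averages converge at rate $O(T^{-1/2})$.
- For $\lambda=1/2$, Nguyen, Anagnostides, Zhang and Sandholm [10] proved an $O(1/T)$ average rate and last-iterate convergence.
- The norm-preserving modification of PRM⁺ introduced in [14] also converges under alternation [10, 11].
- For $0<\lambda\le1$, each learner has regret $O(\sqrt T)$ [4, 9]. This includes the solver SAPCFR⁺ [9], which has $\lambda=1/3$. Under alternation these regret bounds do not imply convergence.
- For $\lambda=1$, slow convergence and oscillation have been reported for *simultaneous* updates [2, 3], where the averages still converge. Hait et al. [5] proved an $\Omega(\sqrt T)$ adversarial lower bound on alternating regret, which is also compatible with convergence.

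Alternating PRM⁺ converges in experiments [2]. In November 2026, Nguyen et al. [10] wrote that "no general guarantee is known for its average-, best-, or last-iterate convergence, even in finite two-player zero-sum normal-form games."

### New results

**Theorem 1.** For every $\lambda>1/2$ there are a finite matrix $A$ and a number $\gamma>0$ such that alternating self-play is eventually periodic and

$$\operatorname{Gap}(x,y)\ge\gamma\quad\text{for all }x\in\operatorname{conv}\{x^t:t\ge1\},\ y\in\operatorname{conv}\{y^t:t\ge0\}.$$

If $\lambda$ is rational, $A$ can be taken to have integer entries.

For $\lambda=1$, this answers all three convergence questions negatively. It rules out uniform, linear and quadratic averaging. It even rules out averaging weights chosen in hindsight, separately for each player.

**Theorem 2.** The following bounds hold for all $T\ge1$.

(a) If $0\le\lambda\le1/2$, then $\operatorname{Gap}(\bar x^T,\bar y^T)\le 2L(\sqrt m+\sqrt n)/\sqrt T$ in every game.

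(b) If $\lambda=1$ and $\min(m,n)\le9$, then $\operatorname{Gap}(\bar x^T,\bar y^T)\le 3L(\sqrt m+\sqrt n)/\sqrt T$.

Thus **the averages converge in every matrix game if and only if $\lambda\le1/2$.** To my knowledge, convergence in (a) is new for $0<\lambda<1/2$, and (b) is new. Part (b) shows that very small test games cannot exhibit the failure.

Theorem 1 concerns exact arithmetic. The game is extremely large and $\gamma/L$ is small. I do not claim that the cycle is stable under perturbation.

### Method

Li and Huang [6] analyze a norm-preserving variant of PRM⁺ by treating the regret norm as an inverse step size that is itself a state variable. Their norm is monotone and saturates, and this forces the dynamics to settle. The step-size interpretation also appears in [14], and [7] extends the analysis to a single-call variant.

We use this idea in both directions. For $\lambda\le1/2$, a corrected norm is monotone, and its increments pay for every update that loses payoff. A monotone corrected norm was introduced for $\lambda=1/2$ in [10].

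For $\lambda>1/2$, we use the norm as a control. Large blocks of actions set the step size $1/\|\theta\|_1$ to a prescribed value in each round. Clipping erases each block in one step, as in the support-freezing lemma of [6]. Auxiliary actions then drain the accumulated norm, so that the process can repeat.

Designing a trajectory first and then fitting an instance to it is borrowed from performance estimation [13].

## 2. Proof of Theorem 2

Consider one learner with $k$ actions and instantaneous regrets $g^1,g^2,\dots$, starting from $R^1=\theta^1=0$. Define

$$q^t=\theta^t-R^t,\qquad I_t=\langle g^t,x^{t+1}\rangle .$$

Thus $I_t$ is the payoff gained by the update against the utility just observed. From (1),

$$\langle\theta^t,g^t\rangle=0,\qquad \theta^{t+1}=[R^t+(1+\lambda)g^t]_+,\qquad \theta^t\le(1+\lambda)R^t.$$

Consequently,

$$\langle\theta^{t+1},\theta^t\rangle\ge\langle R^t,\theta^t\rangle\ge\|\theta^t\|^2/(1+\lambda). \tag{2}$$

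So $\theta^t$ vanishes only on an initial interval, on which $R^t=0$ and play is uniform. If $\theta^{t+1}=0$, then $I_t=0$. Otherwise,

$$I_t=\langle\theta^{t+1}-\theta^t,g^t\rangle/\|\theta^{t+1}\|_1. \tag{3}$$

We have $\|R^{t+1}\|^2\le\|R^t\|^2+\|g^t\|^2-2\langle q^t,g^t\rangle$. Also $q^1=0$ and $\|q^t\|\le\lambda\|g^{t-1}\|$. Summing gives

$$\|R^{T+1}\|\le L\sqrt{(1+2\lambda)kT}. \tag{4}$$

Now let $R$ and $S$ be the row and column regret vectors after $T$ rounds. Each dominates the sum of its learner's instantaneous regrets. The column improvement is $I_t^{\rm col}=(x^t)^\top A(y^{t-1}-y^t)$. Hence

$$T\operatorname{Gap}(\bar x^T,\bar y^T)\le\|R\|+\|S\|-\sum_{t\le T}I_t^{\rm col}. \tag{5}$$

The payoffs telescope, so we also have

$$\Big|\sum_{t\le T}I_t^{\rm row}-\sum_{t\le T}I_t^{\rm col}\Big|\le L. \tag{6}$$

**Part (a).** For $\lambda=0$, every coordinate contributes nonnegatively to (3), so (4) and (5) suffice. For $0<\lambda\le1/2$, put

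$$E_t=\|R^t\|^2-\|q^t\|^2/\lambda .$$

Fix a round and a coordinate, use primes for updated values, and let $v=R'-R$. Then $v\ge g$ and $|q'|\le\lambda|v|$. Since $\theta=R+q\ge0$,

$$\Phi:=R'^2-R^2-\frac{q'^2-q^2}{\lambda}-2\theta g\ \ge\ (1-2\lambda)v^2+\frac{(\lambda v-q)^2}{\lambda}\ \ge0.$$

The sum of $\Phi$ over coordinates is $E_{t+1}-E_t$. So $E_t$ is nondecreasing, with $E_1=0$.

If $\theta'=0$, then $g\le0$ and $(\theta'-\theta)g\ge0$. If $\theta'>0$, then $v=g$ and

$$(\theta'-\theta)g=g^2+(\lambda g-q)g\ge-\tfrac14(\lambda g-q)^2\ge-\tfrac\lambda4\Phi .$$

The numerator in (3) is therefore at least $-\frac\lambda4(E_{t+1}-E_t)$.

For the denominator, $\|R^t\|^2\le\|\theta^t\|^2/(1-\lambda)+\|q^t\|^2/\lambda$ gives $\|\theta^t\|_1\ge\sqrt{(1-\lambda)E_t}$. It follows that

$$I_t\ge-\frac{\lambda}{2\sqrt{1-\lambda}}\big(\sqrt{E_{t+1}}-\sqrt{E_t}\big),\qquad\text{so}\qquad \sum_{t\le T}I_t\ge-\frac{\|R^{T+1}\|}{2\sqrt2}.$$

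Apply this to the column learner and use (4) and (5).

**Part (b).** Let $\lambda=1$ and $k\le9$. In each coordinate,

$$(\theta'-\theta)g\ge2q'^2-qq'\ge q'^2-q^2/4. \tag{7}$$

The first inequality is an equality when $\theta'>0$. When $\theta'=0$, it follows from $q'=-R'$ and $-g\ge R/2\ge R'$.

Every nonnegative $\theta\in\mathbb R^k$ satisfies $\|\theta\|_1\|\theta\|_\infty\le2\|\theta\|^2$. To see this, normalize the largest coordinate to 1 and apply $z-2z^2\le1/8$ to each of the at most eight others. Together with (2), this gives $\|\theta^t\|_1\le4\|\theta^{t+1}\|_1$.

Let $\Psi_t=\|q^t\|^2/\|\theta^t\|_1$, with $\Psi_t=0$ when $\theta^t=0$. By (3) and (7), $I_t\ge\Psi_{t+1}-\Psi_t$. The learner with at most nine actions thus has $\sum_{t\le T}I_t\ge0$. Now use (4)–(6). ∎

## 3. From a script to a game

A *script* prescribes the regrets on a set of *core* actions, together with step sizes and payoffs. This section turns a valid script into a game. Section 4 constructs a valid script.

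### Definition of a script

Take row states $X_s$ and column states $Y_t$, arranged in a cycle with an entry path:

$$X_1\to Y_1\to X_2\to\cdots\to X_P\to Y_P\to X_1,\qquad X_0\to Y_{2'}\to X_{3'}\to Y_3 .$$

Here $P\ge4$. The state $X_0$ is not on the cycle; it represents the initial uniform strategy. Call $(s,t)$ **adjacent** if $X_s\to Y_t$ or $Y_t\to X_s$.

A script consists of the following data.

**Core regrets.** These are nonnegative vectors $R_1,\dots,R_P$ for the row player and $S_1,\dots,S_P$ for the column player. With cyclic indices, put

$$g_t=R_{t+1}-R_t,\quad \theta_{t+1}=[R_{t+1}+\lambda g_t]_+,\qquad h_s=S_s-S_{s-1},\quad \varphi_s=[S_s+\lambda h_s]_+ .$$

So $g_t$ is the row response to $Y_t$, and $h_s$ is the column response to $X_s$. On the entry path, put

$$R_{3'}=g_{2'}=R_3,\quad \theta_{3'}=(1+\lambda)R_3,\qquad S_{2'}=h_0=S_2,\quad \varphi_{2'}=(1+\lambda)S_2,\quad h_{3'}=h_3.$$

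**Step sizes.** These are numbers $w_s\ge0$ for $s\ne0$, and $w'_t\ge0$. Put $\xi_s=w_s\theta_s$, $\zeta_t=w'_t\varphi_t$ and $\xi_0=0$. These vectors model the core parts of the strategies.

**Payoff levels.** These are real numbers $a_t$ and $b_s$. They model the row payoff just after play moves to $Y_t$ and to $X_s$, respectively.

The script is **valid** if it satisfies four conditions.

- **(V1)** $\langle\theta_s,g_t\rangle>0$ whenever $X_s\to Y_t$ and $s\neq0$. Likewise, $\langle\varphi_t,h_s\rangle>0$ whenever $Y_t\to X_s$.
- **(V2)** $b_s-a_t=\langle\xi_s,g_t\rangle$ whenever $Y_t\to X_s$, and $b_s-a_t=\langle\zeta_t,h_s\rangle$ whenever $X_s\to Y_t$.
- **(V3)** For every nonadjacent pair,
$$\Delta(s,t):=\langle\xi_s,g_t\rangle+\langle\zeta_t,h_s\rangle+a_t-b_s>0.$$
- **(V4)** $\sum_{t=1}^P(a_t-b_t)>0$.

**Proposition 3.** A valid script yields a game with the properties in Theorem 1. If $\lambda$ and the script are rational, the matrix can be taken integral.

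**Proof.** Validity is preserved when all step sizes and levels are multiplied by one positive constant. So assume $\|\xi_s\|_1,\|\zeta_t\|_1<1/2$.

Replace every zero step size by a small $\omega>0$, keeping the names $w,w',\xi,\zeta$. The vector $\xi_0$ remains zero. Put $\mu_s=1-\|\xi_s\|_1$ and $\nu_t=1-\|\zeta_t\|_1$. For small $\omega$, these exceed $1/2$.

*Step 1: blocks that set the step sizes.* For each $s\ne0$, give the row player a new block of $2D$ actions, divided into a *good* half and a *poor* half. Define

$$\varepsilon_s=\frac{\mu_s}{3D(1+\lambda)w_s},\qquad k_s=\frac{3\langle\xi_s,g_t\rangle}{4\mu_s}\quad\text{where }X_s\to Y_t.$$

By (V1), $k_s>0$. Take $D$ so large that $k_s\ge2\varepsilon_s$ for all $s$.

Extend $g_t$ to a vector $\hat g_t$. Its entries on the good and poor halves of block $s$ are

$$(2\varepsilon_s,\varepsilon_s)\ \text{ if }Y_t\to X_s,\qquad(-k_s,-2k_s)\ \text{ if }X_s\to Y_t,\qquad(0,0)\ \text{ otherwise}.$$

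Let $\hat R_s$ equal $R_s$ on the core and $(2\varepsilon_s,\varepsilon_s)$ on block $s$. Let $x_s$ equal $\xi_s$ on the core and $w_s(1+\lambda)(2\varepsilon_s,\varepsilon_s)$ on block $s$. Both vanish elsewhere.

Then $x_s$ is a probability vector, with masses $2\mu_s/3$ and $\mu_s/3$ on the two halves. Whenever $X_s\to Y_t\to X_{s^+}$ and $s\ne0$,

$$\langle x_s,\hat g_t\rangle=0,\qquad[\hat R_s+\hat g_t]_+=\hat R_{s^+},\qquad[\hat R_{s^+}+\lambda\hat g_t]_+\propto x_{s^+}. \tag{8}$$

The last two relations also hold for $s=0$, with $\hat R_0=0$.

Make the same construction for the column player, obtaining $\hat h_s$, $\hat S_t$ and $y_t$. The block of $Y_3$ has its positive entries in both $\hat h_3$ and $\hat h_{3'}$.

Add two more columns, *idle* and *bad*, on which every $y_t$ and $\hat S_t$ vanishes. Every $\hat h_s$ is zero on idle. On bad, $\hat h_s$ equals $-1$ for $s\ne0$, and $\hat h_0$ has the negative entry that makes $\langle\hat h_0,\mathbf 1\rangle=0$.

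*Step 2: restoring the payoff levels.* Let $D\to\infty$ and then $\omega\to0$. Apart from those made zero by (8) and its column analogue, the inner products $\langle x_s,\hat g_t\rangle$ and $\langle y_t,\hat h_s\rangle$ tend to their values in the original script.

By (V2) and (V4), the two sums

$$\sum_{t=1}^P\langle x_{t+1},\hat g_t\rangle\qquad\text{and}\qquad\sum_{t=1}^P\langle y_t,\hat h_t\rangle$$

have the same nonzero limit. Multiply all $\hat g_t$ and $\hat R_s$ by the factor $\kappa\to1$ that makes the sums equal. This preserves (8).

Define

$$\hat\Delta(s,t)=\langle x_s,\hat g_t\rangle+\langle y_t,\hat h_s\rangle+a_t-b_s,$$

omitting the first term when $s=0$. Keep $a_1$, and redefine the other levels so that $\hat\Delta=0$ on all adjacent pairs. This is possible because the graph has only one cycle, whose consistency condition is the equality just arranged.

The new levels tend to the old ones. By (V3), we can fix $\omega$ and $D$ so that $\hat\Delta(s,t)>0$ on all nonadjacent pairs.

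*Step 3: the matrix.* For each nonadjacent $(s,t)$ with $s\ne0$, change the entries of $\hat h_s$ on block $t$ from zero to $-\hat\Delta(s,t)/\nu_t$. Call these negative entries *penalties*. They are clipped away, so the column analogue of (8) still holds. Now

$$\langle x_s,\ \hat g_t+a_t\mathbf 1\rangle=\langle b_s\mathbf 1-\hat h_s,\ y_t\rangle\qquad\text{for all }t\text{ and all }s\ne0. \tag{9}$$

The $x_s$ are linearly independent, because each has its own block. So are the $y_t$.

Let $X,Y,U,V$ be the matrices with columns $x_s$, $y_t$, $\hat g_t+a_t\mathbf 1$ and $b_s\mathbf 1-\hat h_s$, respectively, where $s\neq0$. Let $X^+,Y^+$ be left inverses of $X,Y$. Equation (9) says $X^\top U=V^\top Y$. Hence

$$B=UY^++(X^+)^\top V^\top-(X^+)^\top X^\top UY^+$$

satisfies $By_t=\hat g_t+a_t\mathbf 1$ and $B^\top x_s=b_s\mathbf 1-\hat h_s$.

*Step 4: the standard initialization.* Suppose $B$ has $m_0$ rows. Form $A$ by appending $M$ copies of the row $r^\top$, where

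$$r=\frac{(M+m_0)(b_0\mathbf 1-\hat h_0)-B^\top\mathbf 1}{M}.$$

Extend each $x_s$ by zeros, and let $x_0$ be uniform on all rows of $A$. Then $A^\top x_0=b_0\mathbf 1-\hat h_0$, and

$$\langle r,y_t\rangle-a_t=-\frac{(M+m_0)\hat\Delta(0,t)+\langle\mathbf 1,\hat g_t\rangle}{M}.$$

For $t\ne2'$, this is negative once $M$ is large. For $t=2'$, it is nonpositive because $\hat\Delta(0,2')=0$ and $\hat g_{2'}\ge0$. So the appended rows never acquire positive regret.

Now run the algorithm. Since $\langle\hat h_0,\mathbf 1\rangle=0$, the column learner's first instantaneous regret is $\hat h_0$. It moves to $y_{2'}$ with regret $\hat S_{2'}$.

Since $x_0^\top Ay_{2'}=a_{2'}$, the row learner then moves to $x_{3'}$ with regret $\hat R_{3'}$. By (8), its column analogue and induction, play follows the arrows forever.

*Step 5: no convex combination is an equilibrium.* Suppose that

$$x=\sum_s\alpha_sx_s,\qquad y=\alpha'_0y^0+\sum_t\alpha'_ty_t$$

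are convex combinations that form an equilibrium. Up to an additive constant, the column player's utility vector against $x$ is $\sum_s\alpha_s\hat h_s$. Bad is strictly worse than idle. Since $y^0$ has full support, $\alpha'_0=0$.

If $Y_{t^-}\to X_s\to Y_{t^+}$, then against $y$ a good action of block $s$ beats a poor one by

$$\kappa(\alpha'_{t^-}\varepsilon_s+\alpha'_{t^+}k_s).$$

So if $x$ uses the poor half of block $s$, then $\alpha'_{t^-}=\alpha'_{t^+}=0$.

If $\alpha_0>0$, this applies to every block and forces all $\alpha'_t=0$, which is impossible. Thus $\alpha_0=0$, and every pair with $\alpha_s\alpha'_t>0$ is nonadjacent.

Choose $t$ with $\alpha'_t>0$. On block $t$, the vector $\sum_s\alpha_s\hat h_s$ is an average of penalties. These actions are therefore strictly worse than idle, yet $y$ uses them. This is a contradiction.

The gap is thus positive on the product of the two convex hulls. That set is compact, so the gap has a positive minimum $\gamma$ there.

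With rational data, every choice above can be rational. The dynamics are invariant under positive scaling of $A$, so denominators can be cleared. ∎

## 4. A valid script for every λ > 1/2

### 4.1 Draining the norm

For a sequence of nonnegative vectors $r_i$, define the *power* of step $i$ to be

$$\big\langle[r_i+\lambda(r_i-r_{i-1})]_+,\ r_{i+1}-r_i\big\rangle .$$

Condition (V1) asks for positive power. The next lemma shows that the regret vector can nevertheless be made to shrink. It is the only place where we need $\lambda>1/2$ rather than just $\lambda>0$.

**Lemma 4 (return paths).** For $\lambda>1/2$ there is an integer $\ell\ge2$ with the following property. Let $U,V\in\mathbb R^2_{\ge0}$ and $\delta>0$, with $U_1>0$ and $V_1>\ell\delta$. For all large $n$, there are nonnegative vectors $r_0,\dots,r_{n+2\ell}$, with two *main* coordinates and finitely many *auxiliary* coordinates, such that:

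1. $r_0=(U,0)$ and $r_{n+2\ell}=(V,0)$.
2. The main increments are $\ell$ copies of $(2\delta,0)$, then $n$ *slow* steps equal to $(V-U-(3\ell\delta,0))/n$, then $\ell$ copies of $(\delta,0)$.
3. Every step $i$ with $1\le i<n+2\ell$ has positive power.

**Proof.** Let $\ell=2N$, and consider the tent $\psi(i)=[\min(i,\ell-i)]_+$ on $\mathbb Z$. Its power vanishes outside $0\le i<\ell$. Its total power is

$$\Pi=\sum_{i=1}^{N-1}(i+\lambda)-(N+\lambda)-\sum_{i=1}^{N-1}[i-\lambda]_+=(2\lambda-1)N-O_\lambda(1).$$

Fix $N$ so that $\Pi>0$.

For $0\le j\le n+\ell$, let auxiliary coordinate $j$ of $r_i$ be $\sigma_n\psi(i-j)$. Choose rational $\sigma_n>0$ with $\sigma_n\to0$ and $n\sigma_n^2\to\infty$.

At each slow step, every phase of the tent occurs in exactly one auxiliary coordinate. The power is therefore $\sigma_n^2\Pi+O(1/n)$, which is positive for large $n$.

At every other step, the main power is bounded below by a positive constant, and the auxiliary power is $O(\sigma_n^2)$. ∎

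The first increment of a return path is nonnegative in every coordinate. At the endpoint, $[r_i+\lambda(r_i-r_{i-1})]_+$ has no auxiliary part. Below, a vector written with two coordinates has zero auxiliary part.

### 4.2 A step that loses payoff

For a small $\beta>0$, put

$$2\tau=(1+\lambda/2)\beta,\qquad c=(1,0),\qquad e=(\tau,1),\qquad f=(-2\tau,\beta),\qquad z=c+e+(1+\lambda)f .$$

Then $\langle c+(1+\lambda)e,f\rangle=\lambda\beta/2+O(\beta^2)$ and $\langle z,f\rangle=-\lambda\beta/2+O(\beta^2)$. Fix $\beta$ so that $\tau<1/8$, both coordinates of $z$ are positive, and

$$\langle c+(1+\lambda)e,f\rangle>0,\qquad J:=-\langle z,f\rangle>0. \tag{10}$$

Thus a step $f$ following a step $e$ from $c$ has positive power but loses payoff.

In our script, both players take these two steps. The column player then returns to $c$ with zero step size while the row player barely moves. After that, the row player returns to $c$ with zero step size while the column player barely moves.

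### 4.3 Parameters

Choose the parameters in the following order. They can all be rational if $\lambda$ is.

1. Put $\delta=\tau/(4\ell)$. Fix a return path from $c+e+f=(1-\tau,1+\beta)$ to $c$, and call its increments $h_3,\dots,h_{p+1}$. Their first coordinates are positive, because $3\ell\delta<\tau$. Let $\rho\le\delta$ be the smallest of these first coordinates.

2. Choose $K\ge1$ so large that $Z=(1-\tau,\,1+\beta+K)$ satisfies
$$\langle Z,f\rangle>0,\qquad K^2\ge|\langle z,h_s\rangle|/J\quad(3\le s\le p+1).$$

3. Choose $0<d<\min\{\rho/2,\ 2\delta z_1/J\}$.

4. Take a return path from $Z$ to $c$, with the same $\delta$ and a large number $n'$ of slow steps. Call its increments $g_{p+1},\dots,g_{P-1}$. This defines $P$. The required size of $n'$ is specified at (12).

5. Choose $\eta>0$ sufficiently small. Constants in $O(\eta)$ may depend on all earlier choices.

### 4.4 The script

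**Core regrets.** Put $R_1=S_1=c+e$. The row increments not yet defined are

$$g_1=f,\qquad g_2=\Big(0,\ K-\sum_{t=3}^p\eta^{t-2}\Big),\qquad g_t=(0,\eta^{t-2})\ \ (3\le t\le p),\qquad g_P=e .$$

The column increments not yet defined are

$$h_2=f,\qquad h_s=(\eta^{s-p-1},0)\ \ (p+2\le s\le P),\qquad h_1=e-\sum_{s=p+2}^Ph_s .$$

Then $R_{p+1}=Z$ and $R_P=S_{p+1}=c$, and both sequences close up with period $P$. Also,

$$\theta_1=c+(1+\lambda)e,\qquad\varphi_1=\theta_1+O(\eta),\qquad\theta_2=\varphi_2=z,$$

$$\theta_3=Z+\lambda(0,K)+O(\eta),\qquad\theta_{3'}=(1+\lambda)Z+O(\eta),\qquad\theta_s=Z+O(\eta)\ \ (4\le s\le p+1).$$

For $p+1\le t\le P$, the vector $\varphi_t$ is a positive multiple of $c$.

Condition (V1) holds at the two $f$-steps by (10). It holds after the first step of each return path by Lemma 4. Every remaining increment is nonnegative and shares a positive coordinate with the relevant $\theta_s$ or $\varphi_t$. So (V1) holds.

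**Step sizes and levels.** Set

$$w_s=s\ \ (4\le s\le p+1),\qquad w_s=0\ \ (p+2\le s\le P),\qquad w'_t=0\ \ (t\in\{1,2',3,\dots,p\}).$$

For $p+1\le t\le P$, choose $w'_t$ so that $\zeta_t=(v_t,0)$, where

$$v_{p+1}=d/\delta<1/2,\qquad v_t=1+t/P\quad(t\ge p+2).$$

The numbers $v_t$ are strictly increasing and at most 2. Put

$$a_1=b_1=0,\qquad b_2=-1,\qquad a_2=a_{2'}=b_0=-d/2,\qquad a_3=b_3=b_{3'}=0.$$

For $4\le t\le P$, define recursively

$$b_t=a_{t-1}+\langle\xi_t,g_{t-1}\rangle,\qquad a_t=b_t-\langle\zeta_t,h_t\rangle.$$

These levels have the following properties.

- $0=b_3<b_4<\dots<b_{p+1}=O(\eta)$, and $a_t=b_t$ for $3\le t\le p$.
- $a_{p+1}>\dots>a_P$, and each of these equals $-d+O(\eta)$.
- $b_s=a_{s-1}$ for $p+2\le s\le P$.

The five remaining step sizes $w_1,w_2,w'_2,w_3,w_{3'}$ are defined by

$$\langle\xi_1,e\rangle=-a_P,\qquad \xi_2=\frac zJ,\qquad\zeta_2=\Big(1-\frac d2\Big)\frac zJ,\qquad\langle\xi_3,g_2\rangle=\langle\xi_{3'},R_3\rangle=\frac d2. \tag{11}$$

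All five are positive. These definitions give (V2) on every arrow. Condition (V4) holds because

$$\sum_{t=1}^P(a_t-b_t)=1-3d/2+O(\eta)>0.$$

As $\eta\to0$, the nonzero vectors $\xi_s$ have no auxiliary part and tend to limits that do not depend on $n'$. For $p+1\le t\le P$, the main part of $g_t$ is either nonnegative or $O(1/n')$. We can therefore choose $n'$ so that, for all small $\eta$,

$$\langle\xi_s,g_t\rangle\ge-d/2\qquad\text{for all }s\text{ and all }p+1\le t\le P. \tag{12}$$

### 4.5 Verification of (V3)

We check $\Delta(s,t)=\langle\xi_s,g_t\rangle+\langle\zeta_t,h_s\rangle+a_t-b_s>0$ for each $t$ and every nonadjacent $s$. Numerical ranges of indices do not include primed labels. All $\xi_s$ and $\zeta_t$ are nonnegative and have no auxiliary part.

**Case $t=1$** (adjacent: $s=1,2$). Here $\Delta=\langle\xi_s,f\rangle-b_s$.

- For $s=0$ or $s\ge p+2$, we have $\Delta=-b_s>0$.
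- For $s=3'$ or $3\le s\le p+1$, we have $b_s=O(\eta)$. The term $\langle\xi_s,f\rangle$ has a positive limit, because $\langle Z,f\rangle>0$ and $\beta>0$.

**Case $t=2$** (adjacent: $s=2,3$). Here $g_2\ge0$ and $a_2=-d/2$.

- For $s=0$, $\Delta=\langle\zeta_2,S_2\rangle>0$.
- For $s\in\{1,3'\}$, the vector $h_s$ is nonnegative with first coordinate at least $2\delta$. So $\Delta\ge\delta z_1/J-d/2>0$.
- For $4\le s\le p+1$, the choice of $K$ gives $\Delta\ge4K^2-K^2-d/2+O(\eta)>0$.
- For $s\ge p+2$, $\Delta\ge d/2+O(\eta)>0$.

**Case $t=2'$** (adjacent: $s=0,3'$). Here $\Delta=\langle\xi_s,R_3\rangle-d/2-b_s$.

- For $s=1$, the inequality $R_3\ge e$ and (11) give $\Delta\ge d/2+O(\eta)>0$.
- For $s=2$ or $s\ge p+2$, we already have $-d/2-b_s>0$.
- For $s=3$, (11) gives $\Delta=\langle\xi_3,R_2\rangle>0$.
- For $4\le s\le p+1$, $\Delta\ge4K^2-d/2+O(\eta)>0$.

**Case $3\le t\le p$** (adjacent: $s=t,t+1$, and also $3'$ if $t=3$). Here $\zeta_t=0$, $g_t\ge0$ and $a_t\ge0$.

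- For $s\in\{0,2\}$ or $s\ge p+2$, $\Delta\ge-b_s>0$.
- For $s\in\{1,3'\}$ or $3\le s<t$, we have $a_t\ge b_s$ and $\langle\xi_s,g_t\rangle>0$.
- For $t+2\le s\le p+1$,
$$\Delta=\langle\xi_s,g_t\rangle-\sum_{j=t}^{s-1}\langle\xi_{j+1},g_j\rangle=\eta^{t-2}\big((s-t-1)Z_2+O(\eta)\big)>0.$$

**Case $p+1\le t\le P$** (adjacent: $s=t,t+1$, cyclically). Here $a_t=-d+O(\eta)$ and $\zeta_t=(v_t,0)$.

- For $s=2$, (12) gives $\Delta\ge-d/2-4\tau-d+1+O(\eta)>0$.
- For $t+2\le s\le P$, $\Delta=\langle\zeta_t,h_s\rangle+a_t-a_{s-1}>0$.
- For $p+2\le s<t$,
$$\Delta=\langle\zeta_t,h_s\rangle-\sum_{j=s}^t\langle\zeta_j,h_j\rangle=\eta^{s-p-1}\big(v_t-v_s+O(\eta)\big)>0.$$

The remaining labels in this case are $s\in\{0,1,3',3,4,\dots,p+1\}$. For these, $b_s\le O(\eta)$ and the first coordinate of $h_s$ is at least $\rho$.

- If $t\ge p+2$, then $v_t\ge1$, and (12) gives $\Delta\ge\rho-3d/2+O(\eta)>0$.
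- If $t=p+1$ and $s\in\{0,1,3,3'\}$, the first coordinate of $h_s$ is at least $2\delta$. So $\Delta\ge2d-d+O(\eta)>0$.
- If $t=p+1$ and $4\le s\le p$, the main part of $g_{p+1}$ is $(2\delta,0)$. So $\Delta\ge8(1-\tau)\delta-d+O(\eta)>0$.

There are finitely many pairs, so one small $\eta$ works for all of them. The script is valid, and Proposition 3 proves Theorem 1. ∎

## 5. Remarks

In the game of Theorem 1, both regret vectors are eventually periodic. So both learners have regret bounded above by a constant, and the failure lies entirely in the last term of (5). On average, each player's update lowers its payoff against the strategy it has just observed.

The smallest dimension in which alternating PRM⁺ fails remains unknown. For the averages, Theorem 2(b) shows that both players need at least ten actions. It also remains open whether the failure occurs on an open set of games.
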